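\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{|\partial\phi|}
\newcommand{\rls}{|\partial^-\phi|}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nn}{\mathbf n}
\newcommand{\weak}{\stackrel{\sigma}{\to}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Attractors with unbounded sets of equilibria]{Global attractors for metric gradient flows\\ with unbounded sets of equilibria}
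\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossi, Segatti and Stefanelli proved that the generalized solutions of a metric $p$-gradient flow with compact sublevels have a global attractor if the rest points form a bounded set. Their hypothesis amounts to local Lipschitz dependence of the high sublevels on the level. We replace it by $W^{1,p'}_{\rm loc}$ dependence, which allows rest points of arbitrarily large energy, and obtain a global attractor for a generalized semiflow containing all Minimizing Movements. The exponent $p'$ is optimal, and the new condition is necessary and sufficient for an autonomous decay law for the energy.

We apply this to the Mullins--Sekerka flow, which those authors left open. In smooth domains of dimension $2\le n\le7$, the class of all generalized solutions has a global attractor exactly when $n=2$ and the domain has no orthogonal chord. In every smooth uniformly convex planar domain that class therefore has no attractor, but we show that the semiflow generated by the Minimizing Movements has one.
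\end{abstract}

\maketitle

\section{Introduction}

The theory of global attractors for gradient flows in metric spaces is due to \textsc{Rossi, Segatti \& Stefanelli} \cite{RSS}, who combined the framework of \cite{AGS} with the generalized semiflows of \textsc{Ball} \cite{Ball}. Besides compactness, their main theorem has a single hypothesis, the boundedness of the set of rest points. The aim of this paper is to weaken that hypothesis.

\medskip\paragraph{\bf Generalized solutions and their rest points.}
Let $\phi$ be a functional with compact sublevels on a metric space $(U,d)$, and let $1<p<\infty$, $1/p+1/p'=1$. Limits of the Minimizing Movements scheme are described in \cite{RSS} by \emph{generalized solutions}. These are pairs $(u,\varphi)$, where $\varphi\ge\phi\circ u$ records the limit of the energies, satisfying an energy inequality with a relaxed slope. By \cite[Thm.~4.6]{RSS}, the family $\cS$ of all generalized solutions has a global attractor provided that
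\begin{equation}\label{A5}\tag{A5}
\text{the set $Z$ of rest points of $\cS$ is bounded.}
\end{equation}

An attractor contains every rest point, so \eqref{A5} is necessary for the whole of $\cS$. However, $\cS$ may be much larger than the set of curves it was designed to capture. Any limit of states with vanishing slope is a rest point, even if every discrete solution passes it without delay. To go beyond \eqref{A5} one has to discard the solutions that wait at such points, while keeping all Minimizing Movements.

\medskip\paragraph{\bf Main results.}
We regard the sublevels $K_r=\{\phi\le r\}$ as a curve of sets. Our hypothesis is that, in the Hausdorff distance and for some $m$,
\begin{equation}\label{intro}
r\mapsto K_r\ \text{ is absolutely continuous on $[m,\infty)$, with speed in }L^{p'}_{\rm loc}.
\end{equation}
It holds if the reciprocal of the least slope on $\{\phi=r\}$ is finite and is dominated by a function in $L^{p'}_{\rm loc}([m,\infty))$. We prove the following.
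\begin{itemize}
\item Under \eqref{intro}, the Minimizing Movements belong to a generalized semiflow $\cS_\Psi\subset\cS$ that has a global attractor (Theorem~\ref{main}).
\item Condition \eqref{A5} is equivalent to \eqref{intro} with $L^\infty_{\rm loc}$ in place of $L^{p'}_{\rm loc}$, and then one can take $\cS_\Psi=\cS$ (Proposition~\ref{crit}). Thus the attractor theorems \cite[Thms.~4.6, 4.7]{RSS} are the endpoint case of ours.
\item No exponent below $p'$ suffices, for any class of solutions (Example~\ref{ex1}). Moreover, \eqref{intro} is equivalent to the existence of an autonomous decay law for the energy (Theorem~\ref{converse}).
\end{itemize}
Attraction can occur without such a decay law, so \eqref{intro} is not necessary for attraction alone (Example~\ref{ex2}).

The link between slopes and distances to sublevels comes from the error bounds of \cite{AC}. \textsc{Bolte, Daniilidis, Ley \& Mazet} \cite{BDLM} characterized the Kurdyka--\L ojasiewicz inequality through the sublevel map and through $L^1$ integrability of the reciprocal slope. Proposition~\ref{crit}(1) is a variant of their Corollary~4. Such inequalities give finite length, decay rates and extinction near an equilibrium in metric spaces; see \cite{HM,DMP}. The selection of solutions that do not linger at critical points is studied in \cite{Fl}. Here we use $L^{p'}$ integrability to bound the time needed to cross all high levels. The main step is an estimate for each step of the discrete scheme, obtained from the Hardy--Littlewood maximal theorem. It needs neither a chain rule nor continuity of the energy.

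\medskip\paragraph{\bf Application to the Mullins--Sekerka flow.}
Weak solutions of this flow were constructed in \cite{LS,Ro,HS}, and the asymptotics of a volume-preserving version on the two-dimensional torus were studied in \cite{JMPS}. The existence of a global attractor is left open in \cite{RSS}, both for generalized solutions (Remark~8.7 there) and for Minimizing Movements (Section~3.2 there).

Theorem~\ref{MS} settles the first question for all smooth domains of dimension at most seven. Apart from certain nonconvex planar domains the answer is negative, because stacks of nearly coincident minimal hypersurfaces yield rest points of unbounded energy. For the second question we obtain a positive answer in smooth uniformly convex planar domains, where \eqref{A5} fails and \eqref{intro} holds. We do not settle the second question for general planar domains or in higher dimensions.

\medskip\paragraph{\bf Plan of the paper.}
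Section~\ref{s2} fixes the solution notions and Section~\ref{s3} gives two examples. The abstract results are stated in Section~\ref{s4} and proved in Section~\ref{s5}. Section~\ref{s6} treats the Mullins--Sekerka flow. The appendices state the results we quote on semiflows and on minimal surfaces. References to \cite{RSS} follow the arXiv numbering.

\section{Solution notions}\label{s2}

\subsection{Problem setup}
Throughout, $\phi:U\to(-\infty,+\infty]$ is proper, with domain $D(\phi)$, and the standing assumptions of \cite{RSS} hold:
\begin{itemize}
\item[(A1)] $(U,d)$ is a complete metric space;
\item[(A2)] $\sigma$ is a Hausdorff topology weaker than that of $d$, the distance $d$ is sequentially $\sigma$-lower semicontinuous, and $d_\sigma$ is a distance on $U$ such that $u_k\weak u$ implies $d_\sigma(u_k,u)\to0$;
\item[(A3)] $\phi$ is sequentially $\sigma$-lower semicontinuous;
\item[(A4)] the sublevels $K_r=\{\phi\le r\}$ are sequentially $\sigma$-compact.
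\end{itemize}
The phase space is
\[
\cX=\{(u,r)\in D(\phi)\times\R:\ r\ge\phi(u)\},
\]
with distance $d_\sigma(u,\tilde u)+|r-\tilde r|$. The sets $\cX_M=\{(u,r)\in\cX:r\le M\}$ are compact, and every bounded subset of $\cX$ lies in one of them. The local and relaxed slopes are
\begin{gather*}
\ls(u)=\limsup_{v\to u}\frac{(\phi(u)-\phi(v))^+}{d(u,v)},\\
\rls(u,r)=\inf\Big\{\liminf_k\ls(u_k):\ u_k\weak u,\ \phi(u_k)\to r\Big\}.
\end{gather*}
The latter is lower semicontinuous on $\cX$, and $\rls(u,\phi(u))\le\ls(u)$.

\subsection{Generalized and energy solutions}
A \emph{generalized solution} is a map $(u,\varphi):[0,\infty)\to\cX$ with $u\in{\rm AC}^p_{\rm loc}([0,\infty);U)$ and
\begin{equation}\label{edi}
\varphi(t)+\int_s^t\Big(\frac1p|u'|^p+\frac1{p'}\rls^{p'}(u,\varphi)\Big)\le\varphi(s)\qquad\text{for all }0\le s\le t,
\end{equation}
where $|u'|$ is the metric derivative. The set $\cS$ of these maps is a generalized semiflow on $\cX$ (see Appendix~\ref{appA}), with set of rest points $Z=\{\rls=0\}$ \cite[Thm.~4.4, Prop.~4.5]{RSS}.

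Energy solutions are considered under two further assumptions:
\begin{itemize}
\item[(A6)] if $u_k\weak u$ and $\sup_k(\phi(u_k)+\ls(u_k))<\infty$, then $\phi(u_k)\to\phi(u)$;
\item[(A7)] $|\phi(u(t))-\phi(u(s))|\le\int_s^t\rls(u,\phi(u))\,|u'|$ along every absolutely continuous curve.
\end{itemize}
Then $u$ is an \emph{energy solution} if $(u,\phi\circ u)\in\cS$. Such a curve satisfies $-(\phi\circ u)'=|u'|^p=\rls^{p'}(u,\phi(u))$ almost everywhere.

Given nodes $0=t^0<t^1<\dots\to\infty$ with steps $\tau^j=t^j-t^{j-1}$, a \emph{discrete solution} is a sequence with $U^0\in D(\phi)$ and
\begin{equation}\label{scheme}
U^j\in\operatorname*{Argmin}_{v\in U}\Big\{\frac{d^p(v,U^{j-1})}{p(\tau^j)^{p-1}}+\phi(v)\Big\}.
\end{equation}
Put $\overline U(0)=U^0$ and $\overline U=U^j$ on $(t^{j-1},t^j]$. A \emph{Minimizing Movements solution} is a generalized solution that is a pointwise limit in $\cX$ of pairs $(\overline U_k,\phi(\overline U_k))$ with a common initial datum and maximal step tending to zero. By \cite[Prop.~4.2]{RSS}, one starts from each $(u_0,\phi(u_0))$, and every Generalized Minimizing Movement in the sense of De Giorgi is the first component of one.

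Increasing the single value $\varphi(0)$ preserves \eqref{edi}. We denote by $\cS_{\min}$ the smallest subset of $\cS$ that contains the Minimizing Movements solutions, with $\varphi(0)$ increased arbitrarily, and is closed under translation, concatenation and pointwise limits.

\subsection{Sublevels and clocks}
For $\min\phi\le a\le b$, the Hausdorff distance between $K_a$ and $K_b$ with respect to $d$ is
\[
h(a,b)=\sup_{u\in K_b}\dist(u,K_a).
\]
The distance from a point to $K_a$ is attained, by (A2) and (A4).

\begin{definition}
Let $1\le q\le\infty$ and $m\ge\min\phi$. Condition (L$_q$) \emph{holds above $m$} if there is a nonnegative $g\in L^q_{\rm loc}([m,\infty))$ such that
\begin{equation}\label{Lq}
h(a,b)\le\int_a^b g\qquad\text{for all }m\le a\le b.
\end{equation}
\end{definition}

\begin{definition}
A \emph{clock above} $\mu\ge\min\phi$ is a continuous nondecreasing function $\Psi:[\mu,\infty)\to[0,\infty)$. A generalized solution \emph{obeys} $\Psi$ if
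\begin{equation}\label{clock}
\Psi(\varphi(t))+(t-s)\le\Psi(\varphi(s))\qquad\text{whenever $s\le t$ and $\varphi(t)>\mu$.}
\end{equation}
We write $\cS_\Psi$ for the set of generalized solutions obeying $\Psi$.
\end{definition}

Inequality \eqref{clock} is an integrated form of the decay law $\varphi'\le-1/\Psi'(\varphi)$. It places no restriction on solutions in $\cX_\mu$.

\section{Examples}\label{s3}

In both examples $\sigma$ is the topology of $d$.

\begin{example}[The exponent $p'$]\label{ex1}
Let $U=[0,\infty)$, $\gamma>1$, and
\[
\phi(x)=N+(x-N)^\gamma\qquad\text{for }x\in[N,N+1],\quad N=0,1,2,\dots
\]
Assumptions (A1)--(A4), (A6) and (A7) hold. Every $(N,N)$ is a rest point, so \eqref{A5} fails. On the other hand $h(a,b)=\phi^{-1}(b)-\phi^{-1}(a)$, and $(\phi^{-1})'(r)=\gamma^{-1}(r-\lfloor r\rfloor)^{1/\gamma-1}$. Hence (L$_q$) holds if and only if $q<\gamma/(\gamma-1)$. In particular (L$_{p'}$) holds for $\gamma<p$.

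For $\gamma=p$, condition (L$_q$) holds for every $q<p'$. A generalized solution starting at $(x,\phi(x))$, with $N<x<N+1$, is an energy solution, and so solves $u'=-p^{1/(p-1)}(u-N)$. Its energy stays above $N$ forever. Thus no family of generalized solutions that provides a solution for each initial datum has a global attractor.
\end{example}

\begin{example}[Attraction without a clock]\label{ex2}
Let $U$ be a star of segments $[0,l_j]$, with $l_j\to0$, joined at the origin $o$. Set $\phi(o)=0$ and $\phi(x)=a_j+l_j^{p-1}x$ for $x>0$ on the $j$th segment. Choose the intervals $I_j=[a_j,a_j+l_j^p]\subset(0,\infty)$ to be disjoint, with infinitely many in each $[N,N+1]$.

A step of length $\tau$ in \eqref{scheme} either goes to $o$ or moves towards it by $\tau l_j$. So every Minimizing Movements solution equals $(o,0)$ for $t>1$. However $h(a_j,a_j+l_j^p)=l_j$, and \eqref{Lq} with H\"older's inequality would give $\int_{I_j}g^{p'}\ge1$. Hence (L$_{p'}$) fails above every level.
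\end{example}

\section{Main results}\label{s4}

\subsection{Global attractor for generalized solutions}

\begin{theorem}[Global attractor]\label{main}
Assume {\rm(A1)--(A4)}, and let {\rm(L$_{p'}$)} hold above $m$.
\begin{enumerate}
\item For every $\mu>m$ there is a clock $\Psi$ above $\mu$ such that every discrete solution with steps at most $1$ satisfies
\begin{equation}\label{dclock}
\Psi(\phi(U^j))+\tau^j\le\Psi(\phi(U^{j-1}))\qquad\text{whenever }\phi(U^j)>\mu.
\end{equation}
Every Minimizing Movements solution obeys this clock.
\item Let $\Psi$ be any clock, above a level $\mu$, that is obeyed by all Minimizing Movements solutions. Then $\cS_\Psi$ is a generalized semiflow on $\cX$ with a global attractor $A\subset\cX_\mu$. The $\omega$-limit set of each trajectory lies in $Z$.
\item $\cS_{\min}$ is a generalized semiflow with a global attractor contained in $\cX_m$.
\end{enumerate}
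\end{theorem}

The next result shows how to verify the hypothesis, and recovers \cite[Thm.~4.6]{RSS}.

\begin{proposition}\label{crit}
Assume {\rm(A1)--(A4)}.
\begin{enumerate}
\item Let $m\ge\min\phi$, let $g:[m,\infty)\to(0,\infty]$ belong to $L^q_{\rm loc}([m,\infty))$, and suppose that
\[
\ls(u)>0\quad\text{and}\quad\ls(u)\ge1/g(\phi(u))\qquad\text{whenever }m<\phi(u)<\infty.
\]
Then {\rm(L$_q$)} holds above $m$.
\item Condition \eqref{A5} holds if and only if {\rm(L$_\infty$)} holds above some level. In this case there is a clock with $\cS_\Psi=\cS$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Necessity]\label{converse}
Under {\rm(A1)--(A4)} the following are equivalent:
\begin{itemize}
\item[(a)] {\rm(L$_{p'}$)} holds above some level;
\item[(b)] some clock is obeyed by all Minimizing Movements solutions;
\item[(c)] there is a clock $\Psi$ such that, for each $u_0\in D(\phi)$, at least one element of $\cS_\Psi$ starts from $(u_0,\phi(u_0))$.
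\end{itemize}
\end{theorem}

\subsection{Global attractor for energy solutions}

\begin{corollary}\label{ene}
In Theorem~\ref{main}(2), assume also {\rm(A6)} and {\rm(A7)}. Then the energy solutions $u$ with $(u,\phi\circ u)\in\cS_\Psi$ form a generalized semiflow on $D(\phi)$, endowed with the distance $d_\sigma(u,v)+|\phi(u)-\phi(v)|$. Its global attractor is the projection of $A$ on $U$.
\end{corollary}

\section{Proofs}\label{s5}

\subsection{Proof of Theorem~\ref{main}}
\textbf{Part (1).} Put $\eta=\mu-m$. Let $g^*(r)$ be the supremum of the averages of $g$ over the intervals in $[m,\infty)$ that contain $r$ and have length at most $2\eta$. Since $p'>1$, the Hardy--Littlewood maximal theorem \cite[Ch.~I]{St}, applied to restrictions of $g$ to bounded intervals, gives $g^*\in L^{p'}_{\rm loc}([m,\infty))$. Define
\[
\Psi(r)=\int_\mu^r\Big(\frac1\eta+2^{p'}(g^*)^{p'}\Big).
\]
Consider a step with $\tau=\tau^j\le1$, $b=\phi(U^{j-1})$ and $b-\delta=\phi(U^j)>\mu$. Clearly $\delta\ge0$. For $m\le a<b$, test \eqref{scheme} with a point of $K_a$ nearest to $U^{j-1}$. By \eqref{Lq},
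\begin{equation}\label{test}
b-\delta-a\le\frac1{p\tau^{p-1}}\Big(\int_a^bg\Big)^p.
\end{equation}
H\"older's inequality gives $(\int_a^bg)^p\le(b-a)(\int_a^bg^{p'})^{p-1}$, which is $o(b-a)$ as $a\uparrow b$. Hence $\delta>0$.

If $\delta>\eta$, then $\tau<\delta/\eta\le\Psi(b)-\Psi(b-\delta)$. If $\delta\le\eta$, take $a=b-2\delta>m$ in \eqref{test} and let $\bar g$ be the average of $g$ on $[a,b]$. We find $\delta\,\tau^{p-1}\le(2\delta\bar g)^p$. Since $g^*\ge\bar g$ on $[a,b]$, this yields
\[
\tau\le2^{p'}\delta\,\bar g^{\,p'}\le2^{p'}\int_{b-\delta}^b(g^*)^{p'}\le\Psi(b)-\Psi(b-\delta).
\]
This proves \eqref{dclock}.

Now let $(u,\varphi)$ be a Minimizing Movements solution, and let $s\le t$ with $\varphi(t)>\mu$. Then $\phi(\overline U_k(t))>\mu$ for large $k$. Sum \eqref{dclock} between the nodes associated with $s$ and $t$, and let $k\to\infty$. The continuity of $\Psi$ gives \eqref{clock}.

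\medskip\noindent\textbf{Part (2).} Increasing $\varphi(0)$ preserves \eqref{clock}, so an element of $\cS_\Psi$ starts from each point of $\cX$. Translations preserve \eqref{clock}. So do concatenations, because $\varphi$ is nonincreasing and the inequalities on the two pieces add. Pointwise limits preserve it too, because $\Psi$ is continuous and the condition $\varphi(t)>\mu$ is open. Hence $\cS_\Psi$ inherits (H4) from $\cS$, and is a generalized semiflow.

Solutions starting in the compact set $\cX_M$ stay there, which gives asymptotic compactness. For $M\ge\mu$, those in $\cS_\Psi$ lie in $\cX_\mu$ at all times $t>\Psi(M)$, by \eqref{clock}. Theorem~\ref{ball} now provides the attractor $A$. Being bounded and invariant, $A$ lies in $\cX_\mu$.

Suppose that $(u,\varphi)(t_k)\to x$ with $t_k\to\infty$. By (H4), a subsequence of the translates by $t_k$ converges to a solution starting from $x$. Its second component is the constant $\lim_{t\to\infty}\varphi(t)$. By \eqref{edi}, this solution is constant and $\rls(x)=0$.

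\medskip\noindent\textbf{Part (3).} By its definition and (H4) for $\cS$, the family $\cS_{\min}$ is a generalized semiflow. The closure properties just proved give $\cS_{\min}\subset\cS_\Psi$ for each of the clocks in (1). As above, it has a global attractor, which lies in $\cX_\mu$ for every $\mu>m$. \qed

\subsection{Proof of Proposition~\ref{crit}}
\textbf{Part (1).} Fix $m\le a<b$, $u\in K_b$ and $\eps,\lambda\in(0,1)$. By the Vitali--Carath\'eodory theorem there is a lower semicontinuous $\tilde g\ge g$ on $[a,b]$ with $\int_a^b\tilde g\le\int_a^bg+\eps$. Set $F(r)=\int_a^{\max\{r,a\}}\tilde g$. By (A2)--(A4), the function $F(\phi(\cdot))+\lambda d(\cdot,u)$ has a minimizer $v$ on $K_b$.

Suppose that $\phi(v)>a$. Since $\ls(v)>0$, this slope is realized along a sequence $v_k\to v$ with $\phi(v_k)<\phi(v)$. Lower semicontinuity forces $\phi(v_k)\to\phi(v)$. Therefore
\[
\liminf_k\frac{F(\phi(v))-F(\phi(v_k))}{d(v,v_k)}\ge\tilde g(\phi(v))\,\ls(v)\ge1>\lambda,
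\]
which contradicts minimality. So $v\in K_a$, and comparison with $u$ gives $\lambda d(u,v)\le\int_a^bg+\eps$. Let $\eps\downarrow0$ and $\lambda\uparrow1$.

\medskip\noindent\textbf{Part (2).} Assume \eqref{A5}, and take $m$ larger than the supremum of the energy on $Z$. On each compact set $\{(u,r)\in\cX:m\le r\le b\}$, the function $\rls$ is lower semicontinuous and positive. Hence $\rls(u,r)\ge1/g(r)$ for $r\ge m$, with a continuous $g>0$. Part (1) gives (L$_\infty$).

Put $\Psi(r)=p'\int_m^rg^{p'}$. By \eqref{edi}, every generalized solution satisfies $(\Psi\circ\varphi)'\le-1$ almost everywhere on $\{\varphi>m\}$. As $\Psi\circ\varphi$ is nonincreasing, \eqref{clock} follows.

Conversely, assume that $h(a,b)\le L_M(b-a)$ for $m\le a\le b\le M$. If $m<\phi(u)\le M$, take points of $K_a$ nearest to $u$ and let $a\uparrow\phi(u)$. This gives $\ls(u)\ge1/L_M$. Thus $\rls(u,r)>0$ for all $r>m$, that is, $Z\subset\cX_m$. \qed

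\subsection{Proof of Theorem~\ref{converse}}
Theorem~\ref{main} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Assume (c), with a clock above $\mu$. Let $\mu\le a<b$ and $u_0\in K_b\setminus K_a$. Take $(u,\varphi)\in\cS_\Psi$ starting from $(u_0,\phi(u_0))$, and set $T=\sup\{t:\varphi(t)>a\}$. From \eqref{clock} and \eqref{edi},
\[
T\le\Psi(b)-\Psi(a),\qquad\int_0^T|u'|^p\le p(b-a).
\]
Since $u(t)\in K_a$ for $t>T$, also $u(T)\in K_a$. By H\"older's inequality,
\begin{equation}\label{hest}
h(a,b)\le p^{1/p}(b-a)^{1/p}\big(\Psi(b)-\Psi(a)\big)^{1/p'}.
\end{equation}
Let $\ell(r)$ be the length, in the Hausdorff distance, of the curve of sublevels between $\mu$ and $r$. H\"older's inequality for sums shows that \eqref{hest} holds with $\ell(b)-\ell(a)$ on the left, and then that $\ell$ is locally absolutely continuous. Differentiating, we get $(\ell')^{p'}\le p^{p'/p}\Psi'$ almost everywhere. The derivative of a monotone function is locally integrable, so (L$_{p'}$) holds above $\mu$ with $g=\ell'$. \qed

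\subsection{Proof of Corollary~\ref{ene}}
By (A6), $\rls(u,r)<\infty$ forces $r=\phi(u)$. So every generalized solution has $\varphi=\phi\circ u$ almost everywhere, and $\phi\circ u$ is continuous by (A7) and \eqref{edi}. Since $\varphi$ is monotone, equality holds for every $t>0$. Consequently the graph of $\phi$ is positively invariant and contains $A$. The map $u\mapsto(u,\phi(u))$ is an isometry onto this graph. It identifies the energy solutions in the statement with the elements of $\cS_\Psi$ that start on the graph, and the claims follow from Theorem~\ref{main}(2). \qed

\section{Application to the Mullins--Sekerka flow}\label{s6}

Let $\Omega\subset\R^n$ be a bounded connected open set with $C^\infty$ boundary. As in \cite[Sec.~8.2]{RSS}, take $p=2$ and $U=H^{-1}(\Omega)$, the dual of $H^1_0(\Omega)$ normed by $\|\nabla\cdot\|_{L^2}$, with $\sigma$ the norm topology. Let
\[
\phi(\chi)=\int_\Omega|D\chi|\quad\text{if }\chi\in{\rm BV}(\Omega;\{-1,1\}),\qquad\phi(\chi)=+\infty\quad\text{otherwise.}
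\]
Then (A1)--(A4) hold, and on sublevels convergence in $H^{-1}$ implies convergence in $L^1$. With $E=\{\chi=1\}$ we have $\phi(\chi)=2\Per(E)$, where perimeters are relative to $\Omega$. We write $\Gamma\subset\overline\Omega$ for the closure of the interface and $\nu$ for the outer normal of $E$.

For $n=2$, an \emph{orthogonal chord} is a nondegenerate segment in $\overline\Omega$ whose endpoints lie on $\partial\Omega$ and which is orthogonal to $\partial\Omega$ at both. In a convex domain any diameter is one. There are smooth planar domains without orthogonal chords; see \cite{Bos} and \cite[Sec.~1.1]{LZ}.

\begin{theorem}\label{MS}
\leavevmode
\begin{enumerate}
\item Let $2\le n\le7$. Then $\cS$ has a global attractor if and only if $n=2$ and $\Omega$ has no orthogonal chord. In that case the attractor is $\{(1,0),(-1,0)\}$.
\item Let $n=2$, and let $\Omega$ be convex with boundary of positive curvature. Then \eqref{A5} fails, but {\rm(L$_2$)} holds above every $m>4\diam\Omega$. In particular $\cS_{\min}$ has a global attractor, on which the energy is at most $4\diam\Omega$.
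\end{enumerate}
\end{theorem}

\subsection{Rest points of unbounded energy}
We first bound the local slope from above. The passage from a local calibration to $L^1$-local minimality is a standard cut-off argument; compare \cite{MR}.

\begin{lemma}\label{calib}
Let $\chi\in D(\phi)$. Suppose that $\xi\in C^1(\overline\Omega;\R^n)$ is tangent to $\partial\Omega$, that $|\xi|\le1$, and that $\xi=\nu$ on the interface. Suppose also that $\theta\in H^1_0(\Omega)\cap L^\infty(\Omega)$ equals $\dive\xi$ in a relative neighbourhood of $\Gamma$. Then
\begin{equation}\label{locmin}
\phi(\tilde\chi)\ge\phi(\chi)+\int_\Omega\theta(\tilde\chi-\chi)
\end{equation}
for all $\tilde\chi\in D(\phi)$ sufficiently close to $\chi$ in $L^1$. In particular $\ls(\chi)\le\|\nabla\theta\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $\dive\xi=\theta$ within distance $2r_0$ of $\Gamma$. Suppose that \eqref{locmin} fails for $\tilde\chi$, and put $F=\{\tilde\chi=1\}$. Define
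\[
G_r=(E\triangle F)\cap\{\dist(\cdot,\Gamma)>r\},\qquad v(r)=|G_r|,\qquad F_r=F\triangle G_r.
\]
Let $\Pi(r)$ be the perimeter of $F$ in $\Omega\cap\{\dist(\cdot,\Gamma)>r\}$, where $E$ has no interface. For almost every $r\in(r_0,2r_0)$, the coarea formula gives
\[
\Per(F_r)\le\Per(F)-\Pi(r)-v'(r),\qquad\Per(G_r)\le\Pi(r)-v'(r).
\]
Since $F_r=E$ beyond distance $r$ from $\Gamma$, the divergence theorem for $\xi$ yields
\[
\Per(F_r)-\Per(E)\ge\int_\Omega\theta(1_{F_r}-1_E)\ge\int_\Omega\theta(1_F-1_E)-\|\theta\|_\infty v(r).
\]
The failure of \eqref{locmin} therefore implies $\Pi<-v'+\|\theta\|_\infty v$. In particular $v>0$ on $(r_0,2r_0)$.

If $|E\triangle F|$ is small, the relative isoperimetric inequality gives $c\,v^{1-1/n}\le-2v'+\|\theta\|_\infty v$, and the last term can be absorbed. Thus $(v^{1/n})'\le-c/(4n)$ on $(r_0,2r_0)$. This forces $|E\triangle F|\ge(cr_0/4n)^n$, which proves \eqref{locmin} for $\tilde\chi$ close to $\chi$. The slope bound follows, since only competitors with $\phi(\tilde\chi)\le\phi(\chi)$ matter.
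\end{proof}

\begin{proposition}\label{ghost}
Let $\Sigma\subset\overline\Omega$ be a compact smooth embedded minimal hypersurface, with $\partial\Sigma\subset\partial\Omega$, that meets $\partial\Omega$ orthogonally along $\partial\Sigma$. Its interior may touch $\partial\Omega$. Then $(-1,\,8k\,\mathcal H^{n-1}(\Sigma))\in Z$ for every integer $k\ge1$.
\end{proposition}

\begin{proof}
\emph{Step 1: a defining function.} Prolong $\Sigma$ smoothly a little beyond $\partial\Sigma$, and let $q_0$ be the signed distance from the prolongation, near $\Sigma$. If $\Sigma$ is one-sided, $q_0$ is defined only up to sign. This is harmless: $b$, $c$ and $|q_\eps|$ below do not depend on the sign. Let $\rho$ be the signed distance from $\partial\Omega$, positive inside, and write $\kappa[q]=\dive(\nabla q/|\nabla q|)$.

Near $\partial\Sigma$, the restriction of $q_0$ to $\partial\Omega$ is a defining function for $\partial\Sigma$. By orthogonality, $\nabla q_0\cdot\nabla\rho=b\,q_0$ on that part of $\partial\Omega$, with $b$ smooth. Extend $b$ smoothly with support near $\partial\Sigma$, and put $q_1=q_0e^{-b\rho}$. Since $\kappa[q_1]=0$ on $\Sigma$, we can likewise write $|\nabla q_1|\,\kappa[q_1]=c\,q_1$ on that part of $\partial\Omega$, and extend $c$. Put $q=q_1e^{-c\rho^2/2}$. On $\partial\Omega$ we have $\nabla q=\nabla q_1$ and $D^2q=D^2q_1-c\,q_1\nabla\rho\otimes\nabla\rho$. Hence
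\begin{equation}\label{bdry}
\nabla q\cdot\nabla\rho=0\quad\text{and}\quad\kappa[q]=0\qquad\text{on $\partial\Omega$ near $\partial\Sigma$.}
\end{equation}

\emph{Step 2: the touching set.} The set $T=(\Sigma\setminus\partial\Sigma)\cap\partial\Omega$ is compact, and $|\nabla q_0\cdot\nabla\rho|=1$ on it. Let $\beta$ be a cut-off function equal to $1$ on $T$, supported near $T$ and away from $\partial\Sigma$. Put
\[
q_\eps=q-(2k+2)\,\eps\,\beta\,\nabla q_0\cdot\nabla\rho,\qquad L_\eps=\{|q_\eps|\le(2k+1)\eps\}.
\]
Near a point of $T$, choose the sign so that $\nabla q_0=\nabla\rho$ at that point. There $L_\eps\subset\{q>0\}\subset\Omega$, since $\Sigma\subset\overline\Omega$. By compactness, for small $\eps$ the layer $L_\eps$ meets $\partial\Omega$ only near $\partial\Sigma$, where $q_\eps=q$. Moreover $L_\eps\cap\overline\Omega$ lies within distance $C\eps$ of $\Sigma$. On this set we therefore have $|\kappa[q_\eps]|\le C\eps$ and $|\nabla\kappa[q_\eps]|\le C$.

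\emph{Step 3: the stack.} Let $\chi_\eps=1$ where $|q_\eps|/\eps\in\bigcup_{i=1}^k(2i-1,2i)$, and $\chi_\eps=-1$ elsewhere in $\Omega$. Each of the $2k$ sets $\{|q_\eps|=j\eps\}$ covers $\Sigma$ twice in the limit. Thus $\chi_\eps\to-1$ and $\phi(\chi_\eps)\to8k\,\mathcal H^{n-1}(\Sigma)$.

Choose $\eta\in C^\infty_c(0,2k+1)$ with $|\eta|\le1$ and $\eta=(-1)^j$ near each $j=1,\dots,2k$. Set
\[
\xi=\eta(|q_\eps|/\eps)\,\frac{\nabla|q_\eps|}{|\nabla q_\eps|},\qquad\theta=\eta(|q_\eps|/\eps)\,\kappa[\,|q_\eps|\,],
\]
both extended by zero. By \eqref{bdry} they satisfy the hypotheses of Lemma~\ref{calib}. Since $|\nabla\theta|\le C$ and $|L_\eps|\le C\eps$, we get $\ls(\chi_\eps)\le C\sqrt\eps\to0$.
\end{proof}

\subsection{Planar states with small slope}

\begin{lemma}\label{struct}
Let $n=2$. There are $s_0,C_0>0$, depending only on $\Omega$, with the following property. If $\chi$ is nonconstant and $s=\ls(\chi)\le s_0$, then $\Gamma$ is a finite disjoint union of $C^1$ arcs. They meet $\partial\Omega$ exactly at their endpoints, and do so orthogonally. There is $\theta\in H_0^1(\Omega)$ such that each arc $\gamma$, parametrized by arc length, satisfies
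\begin{equation}\label{GT}
\gamma''=-\theta\nu,\qquad\|\nabla\theta\|_{L^2}\le s,\qquad\int|\gamma''|\le C_0s.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Regularity.} Since $s<\infty$ and $L^{4/3}\subset H^{-1}$, we have
\[
\Per(E)\le\Per(F)+Cr^{3/2}
\]
whenever $E\triangle F\subset\Omega\cap B_r(x)$ and $r$ is small. By Theorem~\ref{tam}, $\Gamma\cap\Omega$ is an embedded $C^1$ curve.

Near a boundary point, flatten $\partial\Omega$ by a conformal map, which is smooth up to the boundary \cite[Thm.~3.6]{Po}. Reflect $E$ evenly across the resulting axis. The reflected set $\tilde E$ has no perimeter on the axis. Applying the last inequality on each side, we see that $\tilde E$ satisfies it for a perimeter with a positive Lipschitz weight. Removing a disc shows that its perimeter in $B_r$ is $O(r)$. So replacing the weight by its value at the centre costs $O(r^2)$, and Theorem~\ref{tam} applies to $\tilde E$.

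Thus $\partial\tilde E$ is a symmetric $C^1$ curve. Its tangent at a point of the axis is either normal or parallel to the axis. In the second case the curve would locally be a symmetric graph over the axis, hence lie in it, which is impossible. So $\Gamma$ is a compact $C^1$ manifold whose boundary is $\Gamma\cap\partial\Omega$, with orthogonal contact.

\emph{Curvature.} Let $\chi_t$ be the transport of $\chi$ by the flow of $\zeta\in C_c^\infty(\Omega;\R^2)$. For $v\in H^1_0(\Omega)$,
\[
\langle\chi_t-\chi,v\rangle=\int_0^t\!\!\int_\Omega\chi_r\dive(v\zeta)\dd x\dd r.
\]
As $r\mapsto\chi_r$ is continuous in $L^2$, the quotients $(\chi_t-\chi)/t$ converge in $H^{-1}$ to the functional $T_\zeta:v\mapsto\int_\Omega\chi\dive(v\zeta)=2\int_\Gamma v\,\zeta\cdot\nu$. The first variation of length then gives $2|\int_\Gamma\dive_\Gamma\zeta|\le s\|T_\zeta\|_{H^{-1}}$. By the Hahn--Banach theorem there is $\theta\in H^1_0(\Omega)$ with $\|\nabla\theta\|_{L^2}\le s$ and
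\[
\int_\Gamma\dive_\Gamma\zeta=\int_\Gamma\theta\,\zeta\cdot\nu\qquad\text{for all }\zeta.
\]
This means $\gamma''=-\theta\nu$, with $\theta$ understood as a trace.

Extend $\theta$ by zero outside $\Omega$. A subarc of total curvature at most $\pi/4$ is, after a rotation, a graph $y=f(x)$ with $|f'|\le1$. Integrating along vertical lines, we bound its total curvature by
\[
\sqrt2\int|\theta(x,f(x))|\dd x\le\sqrt2\int_\Omega|\nabla\theta|\le C_0s,\qquad C_0=\sqrt{2|\Omega|}.
\]
Choose $s_0$ with $C_0s_0\le\pi/8$. By continuity in the length of the subarc, each component of $\Gamma$ has total curvature at most $C_0s$. In particular none is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MS}(1)]
A hypersurface as in Proposition~\ref{ghost} exists if $3\le n\le7$, by Theorem~\ref{lz}. It also exists if $n=2$ and there is an orthogonal chord. In these cases $Z$ is unbounded, so $\cS$ has no global attractor.

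Let $n=2$, and suppose that there are nonconstant states with slopes tending to zero. Pick one arc from each. By Lemma~\ref{struct}, a subsequence of these arcs converges to a segment in $\overline\Omega$. The outer normals of $\Omega$ at its endpoints are opposite, so the endpoints are distinct, and the segment is an orthogonal chord.

If there is no such chord, we conclude that $\rls(\chi,r)\ge s_1>0$ whenever $r>0$. By \eqref{edi}, every generalized solution reaches $\cX_0=\{(\pm1,0)\}$ in time at most $2\varphi(0)/s_1^2$, and is constant afterwards. Hence $\cX_0$ is the global attractor.
\end{proof}

\subsection{The attractor in convex planar domains}
Let $\Omega$ be as in Theorem~\ref{MS}(2). Put $\nn(\alpha)=(\cos\alpha,\sin\alpha)$, and let $P(\alpha)$ be the boundary point with outer normal $\nn(\alpha)$. Since the curvature is positive, $P$ is smooth, and $P'\cdot\nn=0$. The width of $\Omega$ in direction $\alpha$ and its derivative are
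\[
W(\alpha)=(P(\alpha)-P(\alpha+\pi))\cdot\nn(\alpha),\qquad W'(\alpha)=(P(\alpha)-P(\alpha+\pi))\cdot\nn'(\alpha).
\]
The key point is that, with three or more arcs, a small slope forces the energy to be very close to an almost critical value of a multiple of $W$.

\begin{lemma}\label{key}
Let $\chi$ be as in Lemma~\ref{struct}, with $N\ge3$ arcs. Then $s>0$, and there is an angle $\alpha$ such that
\begin{equation}\label{keyest}
|W'(\alpha)|\le Cs^2,\qquad\Big|\frac{\phi(\chi)}{2N}-W(\alpha)\Big|\le Cs^3,
\end{equation}
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to graphs.} Prolong each arc by the outer normal rays at its endpoints. By convexity, this gives disjoint $C^1$ curves. Rotate the coordinates so that one of the arcs ends at $P(0)$. We shall prove \eqref{keyest} with $\alpha=0$.

The prolongation of that arc is a graph over $\R$ whose tangents make angles at most $C_0s$ with the horizontal. Any other curve whose tangents all made larger angles would cross it. Hence, by \eqref{GT}, all the curves are graphs of functions $f_1<\dots<f_N$ on $\R$ with $|f_j'|\le1$.

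Say the $j$th arc runs from $P(\pi+\beta_j)$ to $P(\alpha_j)$, where $|\alpha_j|,|\beta_j|\le\pi/4$. The function $z_j=f_j'/\sqrt{1+f_j'^2}$ equals $\sin\beta_j$ near $-\infty$ and $\sin\alpha_j$ near $+\infty$. Since the graphs do not cross,
\begin{equation}\label{order}
\alpha_1\le\dots\le\alpha_N,\qquad\beta_1\ge\dots\ge\beta_N.
\end{equation}
One of the $\alpha_j$ is zero. The derivative $z_j'$ is the curvature of the graph, and $\chi$ alternates between the $N+1$ regions into which the arcs cut $\Omega$. So, with one choice of sign for all $j$,
\[
z_j'(x)=\pm(-1)^j\,\theta(x,f_j(x))\qquad\text{a.e. on }\R.
\]
Let $J$ be the projection of $\overline\Omega$ on the $x$-axis, and put
\[
w=\max_J(f_N-f_1)>0,\qquad\eps=s\sqrt w.
\]
The part of $\Omega$ between the extreme graphs has area at most $Cw$. Integrating $\partial_y\theta$ over it and using the Cauchy--Schwarz inequality, we obtain
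\begin{equation}\label{var}
\int_\R\big|(-1)^iz_i'-(-1)^jz_j'\big|\le C\eps\qquad\text{for all }i,j.
\end{equation}

\emph{Step 2: the stack is thin.} Let $i<j$ have the same parity. By \eqref{order}, $z_j-z_i$ is nonpositive near $-\infty$ and nonnegative near $+\infty$. By \eqref{var}, $|z_j-z_i|\le C\eps$ everywhere. Consequently $|f_j'-f_i'|$, $\alpha_j-\alpha_i$ and $\beta_i-\beta_j$ are at most $C\eps$. The endpoints $P(\alpha_i)$ and $P(\alpha_j)$ are then within $C\eps$ of each other, and so $f_j-f_i\le C\eps$ on $J$.

Apply this to the pair $(1,N)$ if $N$ is odd, and to the pairs $(1,3)$ and $(2,N)$ if $N$ is even. This is where we use $N\ge3$. We get
\begin{equation}\label{thin}
w+(\alpha_N-\alpha_1)+(\beta_1-\beta_N)\le C\eps.
\end{equation}
In particular $0<w\le Cs\sqrt w$. Hence $s>0$, $w\le Cs^2$ and $\eps\le Cs^2$.

\emph{Step 3: the stack is nearly flat.} By \eqref{thin}, all $\alpha_j$ are $O(\eps)$. Then \eqref{var} gives $|z_1+z_2|\le C\eps$ on $\R$. Evaluating near $-\infty$ and using \eqref{thin}, we see that all $\beta_j$ are $O(\eps)$. We also get $|f_1'+f_2'|\le C\eps$, since $z\mapsto z/\sqrt{1-z^2}$ is odd and Lipschitz on the relevant range.

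So $f_1+f_2$ oscillates by at most $C\eps$ on $J$. Let $y_0$ be the ordinate of $P(0)$. As $w\le C\eps$, it follows that
\begin{equation}\label{flat}
|f_j-y_0|\le C\eps\quad\text{on $J$, for all }j.
\end{equation}
The left endpoints are within $C\eps$ of $P(\pi)$. Thus the ordinates of $P(0)$ and $P(\pi)$ differ by at most $C\eps$, which means $|W'(0)|\le C\eps\le Cs^2$.

\emph{Step 4: the lengths.} Let $[a_j,b_j]$ be the projection of the $j$th arc. The abscissa of $P(\alpha)$ is stationary at $0$ and at $\pi$, so $b_j-a_j=W(0)+O(\eps^2)$. Integrating by parts and using \eqref{flat} and \eqref{GT}, we find
\begin{align*}
0\le\int_{a_j}^{b_j}\Big(\sqrt{1+f_j'^2}-1\Big)&\le\int_{a_j}^{b_j}f_j'z_j\\
&=\big[(f_j-y_0)z_j\big]_{a_j}^{b_j}-\int_{a_j}^{b_j}(f_j-y_0)z_j'\le C\eps^2+C\eps s.
\end{align*}
Each arc therefore has length $W(0)+O(s^3)$, and $\phi(\chi)$ is twice the total length.
\end{proof}

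It remains to show that few energies satisfy \eqref{keyest}. We use a quantitative Sard argument of the kind introduced in \cite{Yo}.

\begin{proof}[Proof of Theorem~\ref{MS}(2)]
Condition \eqref{A5} fails by Proposition~\ref{ghost}, applied to a diameter. For $0<\lambda\le1$ let
\[
B_\lambda=\{r\in\R:\ |r-W(\alpha)|\le\lambda^{3/2}\text{ for some $\alpha$ with }|W'(\alpha)|\le\lambda\}.
\]
The function $W$ is $\pi$-periodic. Divide $[0,\pi]$ into $O(\lambda^{-1/3})$ intervals of length at most $\lambda^{1/3}$. On each, $W'$ is within $C\lambda$ of a polynomial of degree at most two. So $\{|W'|\le\lambda\}$ is covered by $O(\lambda^{-1/3})$ nonoverlapping intervals contained in $\{|W'|\le C\lambda\}$. Therefore
\[
|B_\lambda|\le\int_{[0,\pi]\cap\{|W'|\le C\lambda\}}|W'|+C\lambda^{7/6}.
\]
Fix $\lambda_0\le1$ with $\lambda_0^{3/2}\le\frac12\min W$, and put $\lambda_k=2^{-k}\lambda_0$. For each $\alpha$ with $W'(\alpha)\ne0$, the sum of $|W'(\alpha)|/\lambda_k$ over those $k$ with $|W'(\alpha)|\le C\lambda_k$ is at most $2C$. Hence
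\[
\omega=\sum_{k\ge0}\lambda_{k+1}^{-1}\,1_{B_{\lambda_k}}\in L^1(\R).
\]
This function vanishes below $\frac12\min W$, and $\omega\ge1/\lambda$ on $B_\lambda$ for $0<\lambda\le\lambda_0$.

Fix $m>4\diam\Omega$. Choose $C_1$ so that \eqref{keyest} implies $\phi(\chi)/(2N)\in B_{C_1s^2}$. Decrease $s_0$ so that $C_1s_0^2\le\lambda_0$ and $4\diam\Omega\le m\cos(C_0s_0)$. Let $\phi(\chi)>m$ and $s=\ls(\chi)\le s_0$. Each arc has length at most $\diam\Omega/\cos(C_0s_0)$, so $N\ge3$. Lemma~\ref{key} gives $s>0$ and $s^{-2}\le C_1\,\omega(\phi(\chi)/(2N))$.

It follows that Proposition~\ref{crit}(1) applies with
\[
g(r)^2=s_0^{-2}+C_1\sum_{N\ge3}\omega\Big(\frac r{2N}\Big).
\]
The sum has finitely many nonzero terms on each bounded interval, so $g\in L^2_{\rm loc}([m,\infty))$. Thus (L$_2$) holds above $m$, and Theorem~\ref{main}(3) completes the proof.
\end{proof}

\begin{remark}
Convexity alone does not suffice in Theorem~\ref{MS}(2). Suppose that two opposite sides of a rectangle lie on the boundary of a convex domain $\Omega$. Let $\Gamma$ consist of any number of segments joining these sides orthogonally. Lemma~\ref{calib}, with $\theta=0$ and $\xi$ parallel to the two sides, shows that $\chi$ is an $L^1$-local minimizer. By \eqref{edi}, every generalized solution starting from $(\chi,\phi(\chi))$ is constant. These energies are unbounded, so $\cS_{\min}$ has no global attractor.
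\end{remark}

\appendix
\section{Generalized semiflows}\label{appA}

Following \cite{Ball}, a \emph{generalized semiflow} on a metric space $X$ is a family of maps $x:[0,\infty)\to X$ with these properties:
\begin{itemize}
\item[(H1)] some member starts from each point;
\item[(H2)] translates $x(\cdot+t)$, $t\ge0$, of members are members;
\item[(H3)] concatenations of members are members;
\item[(H4)] if $x_k(0)$ converges, then a subsequence of $x_k$ converges pointwise to a member.
\end{itemize}
Write $T(t)B=\{x(t):x(0)\in B\}$. A \emph{global attractor} is a nonempty compact set $A$ such that $T(t)A=A$ for all $t$, and $\sup_{y\in T(t)B}\dist(y,A)\to0$ as $t\to\infty$ for every bounded $B$.

\begin{theorem}[{\cite[Thm.~3.3]{Ball}}]\label{ball}
A generalized semiflow has a global attractor if and only if it is point dissipative and asymptotically compact. The first property means that one bounded set eventually contains each trajectory. The second means that $x_k(t_k)$ has a convergent subsequence whenever $x_k(0)$ is bounded and $t_k\to\infty$.
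\end{theorem}

\section{Two results on minimal surfaces}

\begin{theorem}[{\cite{Ta}}, planar case]\label{tam}
Let $O\subset\R^2$ be open and let $E$ have finite perimeter in $O$. Suppose that $\Per(E;B)\le\Per(F;B)+Cr^{3/2}$ for all discs $B\Subset O$ of sufficiently small radius $r$, and all $F$ with $E\triangle F\Subset B$. Then, after modifying $E$ on a null set, $\partial E\cap O$ coincides with the reduced boundary and is an embedded $C^1$ curve.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.1]{LZ}}, Euclidean case]\label{lz}
Let $3\le n\le7$ and let $\Omega\subset\R^n$ be a smooth bounded domain. Then $\overline\Omega$ contains a nonempty compact minimal hypersurface, smoothly embedded up to its boundary. This boundary lies on $\partial\Omega$, and along it the hypersurface meets $\partial\Omega$ orthogonally. The interior of the hypersurface may touch $\partial\Omega$.
\end{theorem}

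\end{document}
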